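# Beyond the rate 1/4 in the functional limit theorem for coin tossing Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ankirchner, Kruse and Urusov proved that every one-dimensional regular diffusion in natural scale is a weak limit of coin tossing Markov chains. Without regularity of the speed measure, the best known rate in the time step $h$ is $1/4$, both at fixed times and on path space. Under the same hypotheses we construct a coupling of the whole paths whose mean error, uniformly in time, has the optimal exponent $1/2$. For the Wasserstein-1 distance in the supremum norm we obtain the exponent $1/3$. We also show that no supremum-norm bound that is uniform in the speed measure can have an exponent above $3/8$.

## 1. Introduction

### Setting

Let $Y$ be a regular continuous strong Markov process in natural scale on an interval $I$, started at $y\in I^\circ$. Its speed measure $m$ is normalised so that Brownian motion has $m=2\,dx$. Accessible endpoints belong to $I$ and are absorbing. For $x\in I^\circ$, the mean exit time of $(x-a,x+a)$ from $x$ is
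$$g(x,a)=\tfrac12\int_{I^\circ}(a-|u-x|)^+\,m(du).$$

Let $a:I\to[0,\infty)$ be measurable with $x\pm a(x)\in I$. The *coin tossing chain* is
$$X_0=y,\qquad X_{(k+1)h}=X_{kh}+a(X_{kh})\,\xi_{k+1},$$
where the $\xi_k$ are independent fair signs. It is interpolated linearly.

For $0\le\varepsilon\le\frac12$, call $a$ an **$(h,\varepsilon)$-scheme** if for all $x\in I^\circ$
$$(1-\varepsilon)h\le g(x,a(x))\le(1+\varepsilon)h,$$
where the lower bound is waived if one of $x\pm a(x)$ is an endpoint of $I$. The *EMCEL scheme* of [1],
$$\hat a_h(x)=\sup\{a\ge0:\ x\pm a\in I,\ g(x,a)\le h\},$$
is an $(h,0)$-scheme for every $m$. We write
$$\omega(h)=\sup_{x\in I^\circ}\hat a_h(x)$$
for its largest step. If $m\ge2\sigma^{-2}dx$, then $\omega(h)\le\sigma\sqrt h$.

Let $\|\cdot\|$ be the supremum norm on $[0,T]$. Let $\mathcal W_p(X,Y)$ be the infimum of $(E\|X-Y\|^p)^{1/p}$ over all couplings.

### Previous results

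The main theorem of Ankirchner, Kruse and Urusov [1] says that $X\Rightarrow Y$ as $h\to0$ if $g(x,a_h(x))=h+o(h)$ locally uniformly. In [2] they made this quantitative. They assume

$$m(dx)\ge\frac{2\,dx}{\kappa(1+x^2)}\quad\text{for some }\kappa>0,\tag{C}$$

together with a condition (A$\lambda$), which implies that $a_h$ is an $(h,Kh^\lambda)$-scheme for small $h$. Put $\alpha=\min\{\frac12,\lambda\}$. They obtain the Wasserstein rate $\alpha/2$ at fixed times, and every rate below $\alpha/2$ for $\mathcal W_p$. The exponent is thus at most $1/4$, also for EMCEL; see [3] as well.

For a different scheme, Anagnostakis, Lejay and Villemonais [4] obtain every exponent below $\frac14\wedge\frac1p$ in the parameter that plays the role of $h$. Their exponent $1/2$ refers to the spatial mesh.

These proofs use the coupling given by a Skorokhod embedding, which has an error of order $h^{1/4}$ even for Brownian motion. To my knowledge, no better exponent was known in this generality. Better rates are known in regular cases, such as the Komlós–Major–Tusnády rate $\sqrt h\log(1/h)$ for Brownian motion [5] and the results of [6] for the Gaussian Euler scheme. The recent couplings of [7] require Hölder elliptic coefficients and innovations with smooth densities.

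### New results

**Theorem 1.** *There is an absolute constant $C$ with the following property. Let $Y$ be any diffusion as above with $\omega(h)<\infty$, and let $X$ come from an $(h,\varepsilon)$-scheme. Let $N\ge3$ be an integer, and put $T=Nh$, $L=\log N$ and $\Lambda=1+\varepsilon\sqrt N$.*

*(a) There is a coupling of the processes $X$ and $Y$ with*
$$\sup_{t\le T}E|X_t-Y_t|\le CL^3\Lambda\,\omega(h).$$

*(b) In the supremum norm,*
$$\mathcal W_1(X,Y)\le CL^4\Lambda^{2/3}\,\omega(N^{1/3}h).$$

For EMCEL with $m\ge2\,dx$ and $T=1$, the two bounds are $Ch^{1/2}\log^3(1/h)$ and $Ch^{1/3}\log^4(1/h)$. The measure $m$ may have atoms and singular parts.

Part (a) is optimal up to the logarithm, in both $h$ and $\varepsilon$. Take Brownian motion and $a\equiv\sqrt{(1+\varepsilon)h}$. Since $X_T$ lies on a lattice of span $2a$, every coupling has $E|X_T-Y_T|\ge c\sqrt h$. Comparing $E|X_T-y|$ with $E|Y_T-y|$ gives the lower bound $c\varepsilon\sqrt T-C\sqrt h$. Together these give $c\Lambda\omega(h)$.

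**Corollary 2.** *Assume (C), and let $a_h$ be $(h,Kh^\lambda)$-schemes. Fix $T,\eta>0$, $p\in[1,\infty)$ and $y$, and put $\alpha=\min\{\frac12,\lambda\}$. As $h\to0$:*

*(a) there are couplings with $\sup_{t\le T}E|X_t-Y_t|=O(h^{\alpha-\eta})$;*

*(b) $\mathcal W_1(X,Y)=O(h^{2\alpha/3-\eta})$;*

*(c) the $p$-Wasserstein distance between the laws of $X_T$ and $Y_T$ is $O(h^{(1+1/p)\alpha/2-\eta})$.*

Each part improves the exponent $\alpha/2$ of [2] under the same hypotheses.

One might expect the exponent $1/2$ in the supremum norm too, as in [5]. Uniformly in $m$, this is false.

**Theorem 3.** *Let $T=1$, $h=1/N$ and $L=\log N$, and let $X$ be the EMCEL chain. There is $c>0$ such that, for every large $N$, each of the following holds for some speed measure $m\ge2\,dx$ on $\mathbb R$ and some starting point:*

*(a) $\mathcal W_1(X,Y)\ge c\,h^{3/8}L^{-6}$;*

*(b) $\mathcal W_p(X,Y)\ge c\,h^{1/4+1/(2p)}L^{-9}$ for all $p\ge1$.*

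So the best exponent for $\mathcal W_1$ that is uniform over $m\ge2\,dx$ lies in $[\frac13,\frac38]$. I do not determine it. By (b), no uniform exponent above $1/4$ holds for all $\mathcal W_p$ at once. The measures in Theorem 3 depend on $h$.

**Methods.** Theorem 1(a) combines Lindeberg's replacement method with maximal coupling [8, 9]. Regularity of $m$ is replaced by analyticity of the semigroup in time, through an interpolation argument in the spirit of Stein [10]. For Theorem 1(b) we track the embedding times by a predictable time grid and decompose a Lipschitz functional over time scales. Theorem 3 uses a periodic medium in which the direction of an embedded step is correlated with its duration.

## 2. Preliminaries

Except in Section 5, $C$ and $c$ denote positive absolute constants that may change from line to line.

For $x\in I^\circ$ put
$$q_x(z)=\tfrac12m(\{x\})|z-x|+\int_{(x\wedge z,\,x\vee z)}|z-u|\,m(du).$$
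We use the following facts from [1, §4]. The function $q_x$ is convex, and $q_x(x+a)+q_x(x-a)=2g(x,a)$. The process $q_x(Y_t)-t$, stopped at absorption, is a local martingale. An endpoint is accessible if and only if $q_x$ is finite there.

**Lemma 4.** *Assume $\omega(h)<\infty$.*

*(i) For $t\ge s>0$, $\ \omega(t)\le2\sqrt{t/s}\;\omega(s)$.*

*(ii) If $x\in I^\circ$, $S\le t$ is a stopping time and $b=\frac12E_x|Y_S-x|$, then $q_x(x+b)+q_x(x-b)\le t$. In particular $b\le\omega(t)$.*

*(iii) For $k\in\mathbb N$, $\ P_x(\sup_{s\le t}|Y_s-x|\ge4k\omega(t))\le2^{-k}$. Moreover, $Y$ is a square integrable martingale and $E_x\exp(c\langle Y\rangle_t/\omega(t)^2)\le2$.*

*Proof.* Comparing the piecewise linear integrands gives, for $k\in\mathbb N$,
$$g(x,a)=\sum_{|i|<k}(k-|i|)\,g(x+ia/k,\,a/k).$$
The weights sum to $k^2$, so $g(x+ia/k,a/k)\le g(x,a)/k^2$ for some $i$. Hence $\omega(k^2s)\le k\omega(s)$, which gives (i).

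Suppose that $Y_{\cdot\wedge S}$ is a martingale. Then $x+b=E_x(Y_S\vee x)$ and $x-b=E_x(Y_S\wedge x)$. Jensen's inequality gives
$$q_x(x+b)+q_x(x-b)\le E_xq_x(Y_S)\le t.$$
Apply this with $S$ the minimum of $t$ and the first time that $|Y-x|=4\omega(t)$. Markov's inequality gives the tail bound for $k=1$, and the strong Markov property gives it for all $k$.

Thus $Y$ is a square integrable martingale, and (ii) holds in general. Also $\sup_xE_x\langle Y\rangle_t\le C\omega(t)^2$, so Khas'minskii's lemma gives the exponential moment. ∎

Until the end of Section 4 we translate and rescale so that
$$y=0,\qquad h=1,\qquad\omega(1)=1,\qquad T=N.$$
Then $a\le\omega(4)\le2$. The abbreviation "w.h.p." means outside an event of probability at most $CN^{-10}$.

### The embedding

We follow [1, §3]. Under $P_x$, let $\rho$ be the exit time of $(x-a(x),x+a(x))$, with two modifications. If $x$ is absorbing, put $\rho=1$. If $g(x,a(x))<1-\varepsilon$, the exit point is absorbing with probability $\pi_x\ge\frac12$, and on that event we add $(1-g(x,a(x)))/\pi_x\le2$ to $\rho$.

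The mean exit time of the interval is a concave function of the starting point, so it is at most $2g(x,a(x))\le3$. Hence
$$|E_x\rho-1|\le\varepsilon,\qquad E_xe^{c\rho}\le2.\tag{1}$$
Iterating $\rho$ gives stopping times $0=\tau_0\le\tau_1\le\cdots$, and we may take $X_k=Y_{\tau_k}$. By (1) and the Chernoff bound with parameter $c/\sqrt n$, w.h.p.
$$|\tau_{k+n}-\tau_k-n|\le\varepsilon n+CL\sqrt n\qquad(0\le k\le k+n\le N).\tag{2}$$

### Reduction to polynomial mass

**Lemma 5.** *There is a compact interval $J\subset I$ containing $0$, with $|J|\le2N^3$ and $m(J^\circ)\le2N^3$, such that the process $Z$ obtained by stopping $Y$ on $\partial J$ satisfies*
$$E\sup_{t\le N\vee\tau_N}|Y_t-Z_t|\le CL.$$

*Proof.* The set $J_0=\{z\in I:|z|\le N^3,\ q_0(z)\le N^3\}$ is a compact interval $[z_-,z_+]$. Put
$$J=[(z_-+1)\wedge0,\ (z_+-1)\vee0].$$
Then $m(J^\circ)\le q_0(z_-)+q_0(z_+)\le2N^3$.

Let $\Theta=N\vee\tau_N$, so that $E\Theta\le3N$. By Doob's inequality and Lemma 4(iii) on unit time intervals,
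$$E\sup_{t\le\Theta}Y_t^2\le4E\langle Y\rangle_{\lceil\Theta\rceil}\le CN.$$
Let $Y^0$ be $Y$ stopped on $\partial J_0$. It differs from $Y$ before $\Theta$ only if $|Y|$ or $q_0(Y)$ reaches $N^3$ by then. This has probability at most $CN^{-2}$. By Cauchy–Schwarz, $E\sup_{t\le\Theta}|Y_t-Y^0_t|\le C$.

After $\partial J$ is hit, the distance from $Y^0$ to the corresponding endpoint of $J_0$ is a martingale in $[0,2N^3]$ with initial value at most $1$. By the maximal inequality, its supremum has mean at most $1+\log(2N^3)$. ∎

Put $\bar X_t=Z_{\tau_{\lfloor t\rfloor}}$. Then
$$E\|X-\bar X\|+E\|Y-Z\|\le CL.\tag{3}$$
It therefore suffices to compare $\bar X$ with $Z$. If $0\notin J^\circ$, both vanish, so we assume $0\in J^\circ$. Let $Q_t$ be the semigroup of $Z$ on $J$.

### Time derivatives of the semigroup

**Lemma 6.** *Let $f$ be a bounded Borel function on $J$, and let $U(t,z)=Q_tf(z)$. Then $t\mapsto U(t,\cdot)$ is a smooth map $(0,\infty)\to C(J)$. Suppose that $t\ge\frac12$, $B\ge N^{-5}\sup|f|$, and $|U(s,z)|\le B$ for a given $z$ and all $s\in[t/2,3t/2]$. Then*
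$$|\partial_t^kU(t,z)|\le CB(L/t)^k,\qquad k=1,2,3.$$

*Proof.* We use the eigenfunction expansion of the diffusion killed on $\partial J$ [11, §4.11]. Let $\lambda_n>0$ be its eigenvalues and $e_n$ its continuous eigenfunctions, orthonormal in $L^2(J^\circ,m)$. The sum $\sum_ne_n(z)^2/\lambda_n$ is the Green function on the diagonal, so it is at most $|J|$.

Let $f_0$ be the affine function that equals $f$ on $\partial J$. Then
$$U(t,z)=f_0(z)+\sum_ne^{-\lambda_nt}\langle f-f_0,e_n\rangle\,e_n(z).$$
We have $\sum_n|e^{-\lambda_nt}|^2e_n(z)^2\le|J|/\operatorname{Re}t$. By Cauchy–Schwarz, $U$ is therefore holomorphic on $\operatorname{Re}t>0$ with values in $C(J)$, and $|U|\le CN^3\sup|f|$ on $\operatorname{Re}t\ge\frac14$.

So $\varphi(\zeta)=U(t+t\zeta/2,z)$ is bounded by $B$ on $[-1,1]$ and by $CN^8B$ on the unit disc. In each half-disc, the harmonic measure of the arc seen from $|\zeta|\le\frac12$ is at most $C|\operatorname{Im}\zeta|$. The two-constants theorem gives $|\varphi(\zeta)|\le CB$ for $|\zeta|\le1/(2L)$. Cauchy's estimates finish the proof. ∎

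Since $Q_s\partial_t^kU(t,\cdot)=\partial_t^kU(t+s,\cdot)$, for fixed $t>0$ and $k\ge0$ the process
$$\partial_t^kU(t,Z_s)-\int_0^s\partial_t^{k+1}U(t,Z_r)\,dr,\qquad s\ge0,\tag{4}$$
is a continuous martingale.

## 3. Proof of Theorem 1(a)

Let $\mu_x$ be the law of $Z_\rho$ under $P_x$. This is the transition kernel of $(\bar X_k)$. The next lemma bounds the effect, $t$ time units later, of replacing one step of the diffusion by one step of the chain.

**Lemma 7.** *For $x\in J$ and integers $0\le t<N$,*
$$\int|z-x|\;\big|\mu_xQ_t-\delta_xQ_{t+1}\big|(dz)\le\frac{CL^2\Lambda}{t+1}.$$

*Proof.* For $x\in\partial J$ the left side vanishes, and for $t=0$ it is at most $C$. So let $x\in J^\circ$ and $t\ge1$. Put $r=E_x|Z_{2t}-x|$. By Lemma 4, $r\le C\sqrt N$. Stopping at the hitting time of $x$ gives
$$E_z|Z_s-x|\le|z-x|+r\qquad(z\in J,\ s\le2t).\tag{5}$$

Suppose first that $r\le1/N$. By (5), $|Z_j-x|-jr$ is a supermartingale at integer times. Hence $E_x|Z_\rho-x|\le E_x|Z_{\lceil\rho\rceil}-x|\le3r$. By (5) again, the left side in the lemma is at most $5r$, which suffices.

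Now let $r>1/N$. Take a Borel function with $|f(z)|\le|z-x|$, and put $V_k=\partial_t^kQ_tf$. Lemma 6 and (5) give
$$|V_k(z)|\le C(L/t)^k(|z-x|+r),\qquad k=1,2.\tag{6}$$
We claim that
$$|V_1(z)-V_1(x)|\le CL^2|z-x|/t\qquad(z\in J).\tag{7}$$

Put $b=r/2$. The points $x\pm b$ lie in $J$, being the means of $Z_{2t}\vee x$ and $Z_{2t}\wedge x$. For $|z-x|\ge b$, (7) follows from (6).

For $z\in(x,x+b)$, let $H$ be the exit time of $(x,x+b)$. Lemma 4(ii) gives
$$E_zH=\frac{z-x}b\,q_x(x+b)-q_x(z)\le2t\,\frac{z-x}b.$$
By (4),
$$V_1(z)-V_1(x)=\frac{z-x}b\big(V_1(x+b)-V_1(x)\big)-E_z\int_0^HV_2(Z_s)\,ds.$$
Inserting (6) gives (7). The case $z\in(x-b,x)$ is symmetric.

Finally, apply (4) with $k=0$ at the times $\rho$ and $1$. With an oriented integral,
$$\mu_xQ_tf-Q_{t+1}f(x)=E_x\int_1^\rho V_1(Z_s)\,ds.$$
By (1), (6), (7) and Lemma 4(iii), its absolute value is at most
$$\varepsilon|V_1(x)|+\frac{CL^2}t\,E_x\Big[(\rho+1)\sup_{s\le\rho\vee1}|Z_s-x|\Big]\le\frac{C(L\varepsilon\sqrt N+L^2)}t.$$
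Take the supremum over $f$. ∎

We use the maximal coupling theorem of Griffeath and Goldstein [8, 9]: *two Markov chains on a Polish space with the same kernel can be coupled so that, for every $n$ simultaneously, $P(\zeta_n\ne\zeta_n')$ equals the total variation distance between the laws $\nu_n$ of $\zeta_n$ and $\nu_n'$ of $\zeta_n'$.*

In such a coupling, the laws of $\zeta_n$ and $\zeta'_n$ restricted to $\{\zeta_n\ne\zeta_n'\}$ are the positive and negative parts of $\nu_n-\nu_n'$. So for real-valued chains and any $x$,
$$E|\zeta_n-\zeta_n'|\le\int|z-x|\,|\nu_n-\nu_n'|(dz).\tag{8}$$

For $0\le k\le N$, let $(\Xi^k_j)_{j\le N}$ start at $0$, make its first $k$ steps with the kernel $\mu$, and make the others with $Q_1$. We couple $\Xi^k$ and $\Xi^{k+1}$ as follows. They agree up to time $k$. Their position $x$ at that time takes finitely many values. Given $x$, continue with a maximal coupling of the $Q_1$-chains with initial laws $\delta_xQ_1$ and $\mu_x$. By (8) and Lemma 7,
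$$E|\Xi_j^k-\Xi_j^{k+1}|\le\frac{CL^2\Lambda}{j-k}\qquad(j>k).$$

Glue these $N$ couplings and sum over $k$. This gives $\max_jE|\Xi^0_j-\Xi^N_j|\le CL^3\Lambda$. The chains $\Xi^0$ and $\Xi^N$ have the laws of $(Z_j)$ and $(\bar X_j)$. Glue on $Y$ and $X$, and use (3) together with $E|Z_t-Z_{\lfloor t\rfloor}|\le2$. This proves (a). ∎

## 4. Proof of Theorem 1(b)

Let $d_H$ be the Hellinger distance, $d_H(\nu,\nu')^2=\int(\sqrt{d\nu}-\sqrt{d\nu'})^2$. It dominates the total variation distance.

**Lemma 8.** *For $x\in J$, $v\ge1$ and $|\theta|\le1/(4L)$,*
$$d_H(\delta_xQ_{v(1+\theta)},\delta_xQ_v)\le CL|\theta|.$$

*Proof.* The Hellinger distance is the supremum of its values on finite Borel partitions $(E_i)$ of $J$. Fix one, and put
$$\varphi_i(s)=Q_{v(1+s/(2L))}(x,E_i),\qquad|s|\le1.$$
Lemma 6 with $f=\sum_i\pm1_{E_i}$ and $B=1$ gives $\sum_i|\varphi_i^{(k)}(s)|\le C$ for $k\le3$. Let $M_i=\sup\varphi_i+\sup|\varphi_i''|$. Since $\sup|\psi|\le\int_{-1}^1(|\psi|+|\psi'|)$ for smooth $\psi$, we have $\sum_iM_i\le C$.

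We now use Glaeser's argument. For $|s|,|e|\le\frac12$,
$$0\le\varphi_i(s+e)\le\varphi_i(s)+e\varphi_i'(s)+M_ie^2/2.$$
Where $\varphi_i(s)>0$, the choice $e=\pm\frac12\sqrt{\varphi_i(s)/M_i}$ gives $|\varphi_i'(s)|\le3\sqrt{M_i\varphi_i(s)}$. So $\sqrt{\varphi_i}$ is $\frac32\sqrt{M_i}$-Lipschitz on $[-\frac12,\frac12]$. Square, sum over $i$, and take $s=2L\theta$. ∎

The next lemma builds a time grid that follows the embedding times, but along which $Z$ has nearly the same law as along a deterministic grid.

**Lemma 9.** *Let $1\le v\le N$ be an integer with $\theta:=\varepsilon+L/v\le1/(4L)$, and let $n=\lfloor N/v\rfloor$. There are stopping times $0=S_0<\dots<S_n$ with increments $v(1\pm\theta)$ such that:*

*(i) w.h.p. $\max_j|S_j-\tau_{jv}|\le CLv$;*

*(ii) the laws of $(Z_{S_j})_{j\le n}$ and $(Z_{jv})_{j\le n}$ are at total variation distance at most $CL\theta\sqrt n$.*

*Proof.* Write $e_j=S_j-\tau_{jv}$, and define
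$$S_{j+1}=S_j+\begin{cases}v(1-\theta)&\text{if }e_j\ge0,\\ v(1+\theta)&\text{if }e_j<0.\end{cases}$$
Since $\{\tau_{jv}\le S_j\}\in\mathcal F_{S_j}$, the increment is $\mathcal F_{S_j}$-measurable.

(i) Assume (2), and suppose $e_j>0$. Let $i<j$ be the last index with $e_i\le0$, and put $D=(j-i)v$. All increments between $i$ and $j$, except perhaps the first, equal $v(1-\theta)$. Hence
$$e_j\le2\theta v-\theta D+\varepsilon D+CL\sqrt D=2\theta v+L\big(C\sqrt D-D/v\big)\le C'Lv.$$
The case $e_j<0$ is symmetric.

(ii) Given $Z_{S_0},\dots,Z_{S_j}$, the law of $Z_{S_{j+1}}$ is a mixture of the two laws $Q_{v(1\pm\theta)}(Z_{S_j},\cdot)$. By Lemma 8 and convexity of $d_H^2$, its Hellinger affinity $1-\frac12d_H^2$ with $Q_v(Z_{S_j},\cdot)$ is at least $1-CL^2\theta^2$. Integrating out one coordinate at a time, the affinity of the two joint laws is at least $1-CnL^2\theta^2$. ∎

For a bounded Borel path $x$ on $[0,N]$, extended by $0$ to negative times, define the moving average
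$$A_ux(t)=\frac1u\int_{t-u}^tx(r)\,dr,\qquad0\le t\le N.$$
Fix $u\ge1$. By Lemma 4(iii) and a union bound, w.h.p. every time interval $K\subset[0,CN]$ of length at most $u$ satisfies
$$\operatorname{osc}_KZ\le CL\,\omega(u),\qquad\int_Kd\langle Z\rangle\le CL\,\omega(u)^2.\tag{9}$$

After averaging, an error in time enters linearly rather than through its square root.

**Lemma 10.** *Let $v$ and $S_j$ be as in Lemma 9, and let $v\le u\le2N$. Put $Z'_t=Z_{v\lfloor t/v\rfloor}$ and $Z''_t=Z_{S_{\lfloor t/v\rfloor}}$. Then w.h.p.*
$$\|A_u(Z-Z')\|+\|A_u(\bar X-Z'')\|\le CL^3\omega(u)\,v/u.$$

*Proof.* Let $(\sigma_r,\sigma_r')$ be either $(r,\,v\lfloor r/v\rfloor)$ or $(\tau_{\lfloor r\rfloor},\,S_{\lfloor r/v\rfloor})$. By (2) and Lemma 9, w.h.p. these times are at most $CN$ and
$$|\sigma_r-\sigma_r'|\le\Delta:=CLv\qquad(r\le N).$$
For fixed $t$, the stochastic Fubini theorem gives
$$A_u(Z_\sigma-Z_{\sigma'})(t)=\int_0^\infty\psi_s\,dZ_s,\qquad\psi_s=\frac1u\int_{(t-u)^+}^t\big(1_{s\le\sigma_r}-1_{s\le\sigma_r'}\big)\,dr.$$
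The integrand $\psi$ is predictable.

On the event above, the two indicators differ only if $|\sigma_r'-s|\le\Delta$. The step function $\sigma'$ jumps every $v$ time units by an amount in $[v/2,2v]$. Therefore $|\psi_s|\le C\Delta/u$, and $\psi$ is supported in an interval of length at most $CLu$. By (9), w.h.p.
$$\int\psi^2\,d\langle Z\rangle\le CL^4\omega(u)^2(v/u)^2.$$

A continuous martingale $M$ with $M_0=0$ satisfies $P(|M_\infty|>b,\ \langle M\rangle_\infty\le V)\le2e^{-b^2/(2V)}$. This gives the claimed bound w.h.p. at all integers $t\le N$. Between integers, the function $A_u(Z_\sigma-Z_{\sigma'})$ has Lipschitz constant at most $2\|Z_\sigma-Z_{\sigma'}\|/u$. By (9) this is at most $CL^2\omega(u)/u$. ∎

*Proof of Theorem 1(b).* By Kantorovich duality and (3), it suffices to bound $|EF(\bar X)-EF(Z)|$ for a $1$-Lipschitz functional $F$ with $F(0)=0$. We extend $F$ to bounded paths with the same Lipschitz constant. All paths below take values in $J$, so exceptional events contribute $O(N^{-7})$ to expectations.

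Put $u_0=N^{1/3}$ and $u_i=2^iu_0$. Choose $i_*$ with $N\le u_{i_*}<2N$. Then
$$F=(F-F\circ A_{u_0})+\sum_{i=0}^{i_*}G_i,$$
where $G_i=F\circ A_{u_i}-F\circ A_{2u_i}$ for $i<i_*$, and $G_{i_*}=F\circ A_{u_{i_*}}$.

Since $L^2\le Cu_0$, (2) shows that $O(u_i)$ steps of the chain take time $O(u_i)$. By (9), w.h.p. both $Z$ and $\bar X$ oscillate by at most $B_i:=CL\omega(u_i)$ on time intervals of length $2u_i$. On these two paths we then have
$$|F-F\circ A_{u_0}|\le B_0,\qquad|G_i|\le B_i.$$
The term $B_0$ is within the claimed bound, and we may replace $G_i$ by its truncation $\bar G_i$ to $[-B_i,B_i]$.

Fix $i$ and write $u=u_i$. Since $A_{2u}x(t)=\frac12(A_ux(t)+A_ux(t-u))$,
$$|\bar G_i(x)-\bar G_i(x')|\le2\|A_u(x-x')\|.$$
Compare $\bar X$ with $Z''$, and $Z'$ with $Z$, by Lemma 10. Compare $Z''$ with $Z'$ by Lemma 9(ii) and the bound $|\bar G_i|\le B_i$. This gives
$$|E\bar G_i(\bar X)-E\bar G_i(Z)|\le CL^3\omega(u)\Big[\frac vu+\frac{\sqrt N}{v^{3/2}}+\frac{\varepsilon\sqrt N}{v^{1/2}}\Big].\tag{10}$$
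In fact (10) holds for every integer $v\ge1$. If $v>u\wedge N$ or $\varepsilon+L/v>1/(4L)$, the bracket is at least $cL^{-2}$, and the trivial bound $2B_i$ suffices.

Take $v=\lceil\Lambda^{2/3}\sqrt{uu_0}\,\rceil$. The three terms in the bracket are at most
$$2\Lambda^{2/3}(u_0/u)^{1/2},\qquad(u_0/u)^{3/4},\qquad\Lambda^{2/3}(uu_0)^{-1/4}.$$
Since $u_0\le u\le2u_0^3$, each is at most $2\Lambda^{2/3}(u_0/u)^{1/2}$. By Lemma 4(i), the right side of (10) is at most $CL^3\Lambda^{2/3}\omega(u_0)$. Summing over the $O(L)$ values of $i$ proves (b). ∎

## 5. Proof of Corollary 2

Here constants may depend on the data in the corollary.

By (C), $g(x,b)\ge cb^2/(1+|x|)^2$ whenever $b\le1+|x|$ and $x\pm b\in I$. So for small $h$, every $(h,\frac12)$-scheme satisfies $a(x)\le C\sqrt h\,(1+|x|)$. The occupation formula gives $d\langle Y\rangle_t\le\kappa(1+Y_t^2)\,dt$. By the Burkholder–Davis–Gundy and Gronwall inequalities, each moment of $\|X\|$ and $\|Y\|$ is bounded, uniformly over small $h$ and over measures satisfying (C) with the given $\kappa$.

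Let $R=h^{-\eta/2}$ and $m_R=m+2\cdot1_{\{|x|>2R\}}dx$ on $I^\circ$. This measure has the same accessible endpoints as $m$. Since $m_R\ge cR^{-2}dx$, it has $\omega(t)\le CR\sqrt t$.

Use $a_h$ on $[-R,R]$ and the EMCEL steps of $m_R$ elsewhere. For small $h$, this is an $(h,Kh^\lambda)$-scheme for $m_R$. The modified diffusion and chain can be coupled to agree with the original ones until they leave $[-R,R]$. By the moment bounds, the modification costs $O(R^{-M})$ in $\mathcal W_1$, for every $M$.

Apply Theorem 1 to $m_R$ with $N=\lceil T/h\rceil$. Since $\Lambda\le Ch^{\alpha-1/2}$, this gives (a) and (b).

For (c), use the quantile coupling of $X_T$ and $Y_T$, which is optimal in every $L^q$. Its $L^1$ error is $O(h^{\alpha-\eta'})$ for every $\eta'>0$, by (a). For every finite $q$ its $L^q$ error is $O(h^{\alpha/2-\eta'})$. This is the bound of [2]; it also follows here from the embedding, (2), Lemma 4(iii) and the same localisation. Interpolate by Hölder's inequality and take $q$ large. ∎

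## 6. Proof of Theorem 3

We work with $h=1$ and $T=N$. At the end we divide time by $N$ and space by $\sqrt N$, which preserves the condition $m\ge2\,dx$.

Let $\Pi$ be the transition operator of the EMCEL chain. The covariance between the duration and the displacement of an embedded step is
$$\gamma(x):=E_x[\rho\,(Y_\rho-x)]=E_x\int_0^\rho(Y_t-x)\,dt=\tfrac12\int(a(x)-|u-x|)^+(u-x)\,m(du).\tag{11}$$
Note that $|\gamma|\le a$.

### Step 1. A periodic medium in which $\gamma$ has nonzero mean

Let $m_0$ be the $138$-periodic measure with masses $2,\frac2{63},\frac29,\frac23$ at the points $0,63,126,135$. For $\eta\ge0$ put $m_\eta=m_0+2\eta\,dx$. Define $a_\eta(x)$ by the equation $g(x,a)=1$ for this measure. Let $\Pi_\eta$ be the corresponding transition operator, and define $\gamma_\eta$ by the last expression in (11). Both $a_\eta(x)$ and $\gamma_\eta(x)$ are continuous in $(\eta,x)$.

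For $\eta=0$, the following points form a closed set for the chain modulo $138$. The last row is an invariant law $\pi$, as one checks from the moves $x\mapsto x\pm a_0(x)$.

| $x$ | 0 | 1 | 3 | 7 | 15 | 31 | 63 | 99 | 117 | 126 | 132 | 135 | 137 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $a_0$ | 1 | 2 | 4 | 8 | 16 | 32 | 63 | 36 | 18 | 9 | 6 | 3 | 2 |
| $\gamma_0$ | 0 | −1 | −3 | −7 | −15 | −31 | 0 | 27 | 9 | 0 | 3 | 0 | 1 |
| $92\pi$ | 11 | 16 | 8 | 4 | 2 | 1 | 1 | 1 | 2 | 4 | 7 | 14 | 21 |

Thus $\int\gamma_0\,d\pi=-42/92<-\frac13$.

The law $\pi$ is the only invariant law on the circle $\mathbb R/138\mathbb Z$. Indeed, the atom at $0$ forces $x-a_0(x)\ge-1$ for $x\ge0$. So from any $x\in(0,138]$, a bounded number of downward steps leads into $[-1,0]$. There $a_0(x)=1-x$, and an upward step leads to $1$.

Since $\Pi_0$ is a Feller kernel on a compact space, uniqueness implies that $n^{-1}\sum_{j<n}\Pi_0^j\gamma_0\to\int\gamma_0\,d\pi$ uniformly. Each of these averages has the form $\gamma_0+\Pi_0\chi-\chi$ with $\chi$ continuous and periodic. By continuity in $\eta$, there is a fixed such $\chi$ with
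$$\gamma_\eta+\Pi_\eta\chi-\chi\le-\tfrac13\qquad\text{for all small }\eta.\tag{12}$$

### Step 2. Wells and gaps

Let $\delta=\sqrt N/L^3$ for part (a), and $\delta=N/L^3$ for part (b). Put
$$d=\delta^{1/4}L^{-5},\qquad s=d/\sqrt\delta,\qquad w=\delta/d=d/s^2,\qquad\ell=\lceil d^2L^2\rceil.$$
As $N\to\infty$, we have $d\to\infty$ and $s\to0$.

The *wells* are the intervals $[-d,d]+3di$, $i\in\mathbb Z$. Their endpoints are *edges*, and the open intervals between them are *gaps*. Let $m$ be the even, $3d$-periodic measure that consists of:

- $2\,dx$ everywhere;
- an atom of mass $w$ at each edge;
- an atom of mass $m_0(\{z\})/s$ at each point $sz\in(0,d)$, together with its reflections and translates.

Each period has mass at most $Cw$. All steps satisfy $a\le1$, and a step overshoots an edge by at most $2/w$. By scaling, for large $N$,
$$a(x)=s\,a_{s^2}(x/s),\qquad\gamma(x)=s\,\gamma_{s^2}(x/s)\qquad(1\le x\le d-1).\tag{13}$$
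We start both processes at $y=d$.

### Step 3. The holding times have different second moments

Let $H$ be the exit time of $(-2d,2d)$ for $Y$ started at $d$. Let $\nu$ be the number of steps the chain needs to leave this interval from a point $x$ within $2/w$ of $\pm d$. We claim that
$$\delta\le EH\le C\delta,\qquad E\nu=EH+O(1),\qquad E\nu^2\le EH^2-c\delta^{3/2}.\tag{14}$$

Let $v_1,v_2$ solve $v_1''=-m$ and $v_2''=-2v_1m$ on $\mathbb R$, with $v_j(\pm2d)=0$. They are even, and $v_j(d)=EH^j$. On $[-2d-1,2d+1]$, the function $v_j$ is $Cw\delta^{j-1}$-Lipschitz. Also $-v_1'\ge w$ on $(d,2d)$. This gives the first claim in (14), as well as
$$v_j(x)=EH^j+O(\delta^{j-1}),\qquad v_j(X_\nu)=O(\delta^{j-1}).$$

Since $\Pi v_1=v_1-1$, the second claim follows. The mean exit times are at most $C\delta$ from every starting point, so $H/\delta$ and $\nu/\delta$ have uniformly exponential tails.

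Put $\Psi(t,z)=v_2(z)+2tv_1(z)+t^2$. Then $\Psi(k+t,Y_t)$ is a local martingale, so $E_z\Psi(k+\rho,Y_\rho)=\Psi(k,z)$. Using $E_z\rho=1$, we obtain
$$E_z\Psi(k+1,Y_\rho)-\Psi(k,z)=-2\gamma(z)Dv_1(z)-\operatorname{Var}_z\rho,$$
where
$$Dv_1(z)=\frac{v_1(z+a(z))-v_1(z-a(z))}{2a(z)}.$$
Write $\Sigma[f]=E\sum_{k<\nu}f(X_k)$. Summing up to time $\nu$ gives
$$E\nu^2=EH^2-2\Sigma[\gamma Dv_1]+O(\delta).\tag{15}$$

Let $K$ be the set of points within distance $3$ of $\{0,\pm d,\pm2d\}$. Take a convex, $C$-Lipschitz function $\psi$ with $\psi''=2$ on the $1$-neighbourhood of $K$. Then $\Pi\psi-\psi\ge a^21_K$, so $\Sigma[a^21_K]\le Cd$. By Cauchy–Schwarz,
$$\Sigma[wa1_K]\le Cw\sqrt{d\delta}=o(\delta^{3/2}).\tag{16}$$

In the gaps, $\gamma=0$ outside $K$. For $1\le z\le d-1$ we have $Dv_1(z)=-\bar mz/s^2+O(1/s)$, where $\bar m\in[c,C]$ is the mean density of $m_{s^2}$. The function $\gamma Dv_1$ is even.

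Choose an even, $d$-Lipschitz function $\phi$ with $0\le\phi\le d$, equal to $|z|$ for $3\le|z|\le d-3$, and supported in $\{2\le|z|\le d-2\}$. Put $\Gamma(z)=\phi(z)\gamma_{s^2}(|z|/s)$. By (13), on $(-2d,2d)$,
$$\gamma Dv_1=-\bar m\,\Gamma/s+O(1)+O(wa1_K).\tag{17}$$

Let $\Phi(z)=\phi(z)\chi(|z|/s)$. The steps are $O(s)$ on $\{1\le|z|\le d-1\}$, and $\Pi\Phi=\Phi=0$ elsewhere. So (12) gives
$$\Gamma+\Pi\Phi-\Phi\le-\phi/3+Cds.$$
Summing, $\Sigma[\Gamma]\le-\frac13\Sigma[\phi]+Cds\delta+Cd$.

By the Green function formula, $Y$ started at $x$ spends mean time at least $cdw=c\delta$ in $[d/3,d/2]$ before leaving $(-2d,2d)$. Each embedded step has mean duration $1$ and size at most $1$. Hence $\Sigma[\phi]\ge cd\delta$, and $\Sigma[\Gamma]\le-cd\delta$ for large $N$.

Since $d\delta/s=\delta^{3/2}$, (16) and (17) give $\Sigma[\gamma Dv_1]\ge c\delta^{3/2}$. With (15), this proves (14).

### Step 4. Close paths switch wells at close times

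Let $0=T_0<T_1<\cdots$ be the *switching times* of $Y$: the successive times at which it visits a well other than the one last visited. Define $\tilde T_i$ in the same way for $X$, counting visits at integer times only. We regard the initial well as entered at time $0$.

By symmetry, the holding times $H_i=T_i-T_{i-1}$ are independent copies of $H$. The holding times $\nu_i=\tilde T_i-\tilde T_{i-1}$ satisfy (14) conditionally on the past of $X$. Let $n$ and $\tilde n$ be the first indices with $T_n>N$ and $\tilde T_{\tilde n}>N$. Optional stopping gives $En+E\tilde n\le CN/\delta$.

For either process, the mean exit time from a gap is at most $Cd^2$. For the chain, this follows from the martingale $q_z(X_k)-k$, with $z$ the midpoint of the gap. Hence the following event $\mathcal G$ has probability $1-O(N^{-10})$:

- each process visits a well in every closed subinterval of $[0,N]$ of length $\ell$;
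- all holding times begun by time $N$ are at most $\delta L^2$.

Call a switching time *good* if, for the next $\ell$ time units, the process stays within $d/4$ of the edge $z$ through which it entered. At entry $q_z\le C$, while $q_z(z\pm d/4)\ge\delta/8$. By optional stopping, each switching time is bad with conditional probability at most $C\ell/\delta$.

Now fix any coupling, extended to all times, and let $\mathcal C=\{\|X-Y\|\le d/4\}$. On $\mathcal C\cap\mathcal G$ we have:

$(*)$ *If one process enters a well at a good switching time $t\le N-\ell$, the other visits the same well during $[t,t+\ell]$.*

Indeed, during that interval the other process visits some well, and it stays within $d/2$ of the edge in question.

### Step 5. Proof of (b)

Here $\delta L^2=N/L$. On $\mathcal C\cap\mathcal G$, if $T_1$ and $\tilde T_1$ are good, then $(*)$ gives $|T_1-\tilde T_1|\le\ell$. By (14),
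$$c\delta^{3/2}\le E(T_1^2-\tilde T_1^2)\le2\ell\delta L^2+\delta^2L^4\big(P(\mathcal C^c)+C\ell/\delta\big)+o(1).$$
Since $\ell L^4=o(\sqrt\delta)$, it follows that $P(\mathcal C^c)\ge c\delta^{-1/2}L^{-4}$. Therefore
$$(E\|X-Y\|^p)^{1/p}\ge\tfrac d4P(\mathcal C^c)^{1/p}\ge cN^{1/4-1/(2p)}L^{-9}.$$
Rescaling gives (b).

### Step 6. Proof of (a)

Let $\mathcal A_t$ and $\tilde{\mathcal A}_t$ be the times elapsed since the last switch of $Y$ and of $X$. All $O_P$ bounds below are uniform over couplings.

Put $\beta=EH^2/EH\le C\delta$. On $\mathcal G$,
$$2\int_0^N\mathcal A_t\,dt-\beta N=\sum_{i\le n}(H_i^2-\beta H_i)+O(\delta^2L^4),$$
and the same holds for the chain.

The summands for $Y$ are centred. By (14), those for $X$ have conditional means at most $-c\delta^{3/2}$. In both sums the martingale part has second moment at most $C\delta^3N$, so it is $O_P(N\sqrt\delta\,L^{-3})$. Also $\tilde n\ge N/(\delta L^2)$ on $\mathcal G$. Hence, with probability tending to one,
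$$\int_0^N(\mathcal A_t-\tilde{\mathcal A}_t)\,dt\ge cN\sqrt\delta\,L^{-2}.\tag{18}$$

Now work on $\mathcal C\cap\mathcal G$. For $t\le N$, let $T_i$ and $\tilde T_j$ be the last switching times up to $t$. Suppose that both are at most $t-\ell$, and that they and their predecessors, if any, are good. We claim that $|T_i-\tilde T_j|\le\ell$.

Suppose instead that $\tilde T_j<T_i-\ell$; the other case is symmetric. Let $W$ be the well entered at $T_i$. We apply $(*)$ three times.

1. At $T_i$: the chain visits $W$ during $[\tilde T_j,t]$. So $W$ is also the well entered at $\tilde T_j$.
2. At $\tilde T_j$: the diffusion visits $W$ during $[\tilde T_j,T_i)$. This visit must precede $T_{i-1}$, so $\tilde T_j<T_{i-1}$.
3. At $T_{i-1}$: the chain visits a well other than $W$ during $[\tilde T_j,t]$. This contradicts the choice of $\tilde T_j$.

So $|\mathcal A_t-\tilde{\mathcal A}_t|\le\ell$ for all such $t$.

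Let $b$ be the number of bad switching times in $[0,N]$, so that $Eb\le CN\ell/\delta^2$. The remaining times $t$ have total length at most
$$\ell(n+\tilde n)+2\delta L^2b=O_P(N\ell L^2/\delta).$$
At those times $|\mathcal A_t-\tilde{\mathcal A}_t|\le\delta L^2$. Thus on $\mathcal C\cap\mathcal G$,
$$\int_0^N|\mathcal A_t-\tilde{\mathcal A}_t|\,dt=O_P(N\ell L^4)=O_P(N\sqrt\delta\,L^{-4}).$$

Comparing with (18), $P(\mathcal C)\to0$ uniformly over couplings. For large $N$ we get $\mathcal W_1\ge d/8\ge cN^{1/8}L^{-6}$. Rescaling gives (a). ∎
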